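\documentclass[preprint,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Lifetime of the Density Bias of Weakly Interacting Bosons on the Sawtooth Lattice with a Flat Band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Localized eigenstates of a flat band can delay the relaxation of a many-body system. For bosons on the sawtooth lattice, this has been observed numerically on short chains. In this study, we prove it at weak onsite interaction $U$ for arbitrarily long chains. For a quarter-filled density wave and for a domain wall, the density reaches an explicit biased plateau and stays there at least until $T=U^{-1}\log^{-11}(1/U)$. Up to this time, initially empty localized states acquire a population of order $(Ut)^2$, with matching upper and lower bounds. The bias is absent when the band is not flat. These results follow from a general theorem on the Bose-Hubbard model in any dimension: for Fock initial states with bounded occupation, the perturbation series of a local observable is an asymptotic expansion in $Ut$ up to time $T$, uniformly in the volume.
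\end{abstract}

\maketitle

\section{Introduction}

An isolated many-body system is generally believed to lose the memory of its initial density profile \cite{Deutsch}. When the interaction is weak, this can happen in two stages. Local observables first settle on a prethermal plateau fixed by the noninteracting dynamics, and only later move toward equilibrium \cite{Moeckel,Mori}. Proving how long such a plateau lasts is difficult, because the interaction energy is extensive however small the coupling is.

A flat band makes the question especially relevant, since its localized eigenstates can store a spatial pattern. The sawtooth lattice is the simplest example \cite{Huber}, and it has been proposed for cold atoms \cite{Zhang}. Scars and slow dynamics on this lattice have been studied for fermions and hardcore bosons \cite{Kuno,Khare}. Gondaira, Furukawa, and Yamamoto \cite{GFY} simulated softcore bosons on chains of up to 21 sites. They found that relaxation slows down at weak interaction $U$ near the flat-band hopping ratio, and that a quarter-filled pattern retains part of its bias. They attributed the latter effect to one exact localized eigenstate. For $N$ particles, the weight of that eigenstate in the initial state is $2^{-N}$. It therefore does not tell us whether a bias survives in a large system, or for how long.

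The rigorous methods known to us do not reach the expected time scale $1/U$. The prethermalization theorem of Ref.~\cite{ADHH} assumes bounded local terms and a dominant part with integer spectrum. The recent comparison of interacting and free dynamics in Ref.~\cite{AHLT} has an error of order $Ut^{d+1}$ in dimension $d$, for bounded interactions. On a chain, this gives $t\ll U^{-1/2}$. Softcore bosons pose the further problem that they may accumulate on a site, and the general bounds on their occupation moments grow with time \cite{KVS,KLR}. Results on kinetic time scales \cite{LS,DH,MNST} rely on dispersion, which a flat band lacks.

In this paper, we study the model and the two initial conditions of Ref.~\cite{GFY} analytically. We prove that local observables differ from their free values by $O(Ut)$ until
\begin{equation}\label{T}
T=\frac{1}{U\ell^{11}},\qquad \ell=\log\frac1U ,
\end{equation}
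uniformly in the system size, and we control all higher orders as well (Theorem~\ref{general}). This holds in every dimension and for every band structure. On the flat-band sawtooth lattice, it yields a density plateau that we compute exactly. We also show that initially empty localized states fill as $(Ut)^2$, so the power of $U$ in the time scale is optimal (Theorem~\ref{saw}).

We use the exact equation of motion of the Husimi function, which is well known for this model \cite{TWK}, and the bound of Mingo and Speicher on graph sums \cite{MS}. Expanding to high order to overcome a polynomial loss is a familiar idea in wave turbulence \cite{DH}. The new step is a Lyapunov function built from Feynman diagrams. It excludes large local fluctuations in the interacting quantum state without using dispersion. We first treat one particle and a single two-particle collision, and then turn to the many-body problem.

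\section{Model}\label{model}

We consider the Bose-Hubbard Hamiltonian
\begin{equation}
\hat H=\hat H_0+\frac U2\sum_{x\in\Lambda}\hat n_x(\hat n_x-1),\qquad
\hat H_0=\sum_{x,y\in\Lambda}h_{xy}\hat b_x^\dagger\hat b_y
\end{equation}
on a finite graph $\Lambda$ with $L$ sites. A ball of radius $R$ contains at most $c_0(1+R)^d$ sites. The Hermitian matrix $h$ has onsite and nearest-neighbor entries bounded by $h_0$, and we set $G(t)=e^{-iht}$. The initial state $\Psi_0$ is a Fock state with at most $\nu$ particles on each site. We write $\braket{\cdot}_t$ for the expectation in $\Psi(t)=e^{-i\hat Ht}\Psi_0$.

A local observable is a fixed polynomial in the $\hat b_x$ and $\hat b_x^\dagger$ within a ball of fixed radius. Constants may depend on $c_0,d,h_0,\nu$, the observable, and the order of an expansion. They never depend on $L$, $U$, or $t$. The symbol $O(U^\infty)$ denotes a quantity bounded by $C_jU^j$ for every $j$. We take $U>0$ small, although its sign plays no role.

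The sawtooth chain has sites $\dots,B_i,A_i,B_{i+1},\dots$ and open ends. The hopping is $t_1\ge0$ between $B_i$ and $B_{i+1}$, and $t_2>0$ between $A_i$ and each of $B_i,B_{i+1}$. Both are fixed as $U\to0$. At $t_1/t_2=1/\sqrt2$, the localized state \cite{Huber}
\begin{equation}
\hat V_i^\dagger=\sum_xV_i(x)\hat b_x^\dagger
=\tfrac12\bigl(\sqrt2\,\hat b^\dagger_{B_i}-\hat b^\dagger_{A_{i-1}}-\hat b^\dagger_{A_i}\bigr)
\end{equation}
has energy $E_0=-2t_1$. Hence $\hat V_i^\dagger\hat V_i$ commutes with $\hat H_0$. The two initial conditions are:
\begin{enumerate}
\item[(i)] the quarter-filled state, with one particle on each $B_i$ with $i$ even;
\item[(ii)] the domain wall, with one particle on each site of the left half.
\end{enumerate}
In case (ii), we observe sites at a fixed distance from the wall, and constants may depend on that distance.

\section{Single-Particle Dynamics}\label{single}

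At $U=0$, the density is
\begin{equation}
n^0_x(t)=\sum_{y\ {\rm occupied}}|G_{xy}(t)|^2 .
\end{equation}
The power series of $G(t)$ shows that paths of length at least $R$ contribute at most
\begin{equation}\label{cone}
\sum_{j\ge R}(\|h\||t|)^j/j!
\end{equation}
in norm. For $t\le T$, ends at distance at least $1/U$ from $x$ thus change $G_{xy}(t)$ and $n_x^0(t)$ by $O(U^\infty)$. In this section we work on the infinite chain.

At the flat-band ratio, $h=t_1(Z^\dagger Z-2)$, where $(Z\psi)_i=\psi(B_i)+\sqrt2\,\psi(A_i)+\psi(B_{i+1})$. The operator $ZZ^\dagger$ has symbol $4+2\cos\theta$. Its inverse has kernel $(-\zeta)^{|i-j|}/(2\sqrt3)$, with $\zeta=2-\sqrt3$. The flat-band projector $P=1-Z^\dagger(ZZ^\dagger)^{-1}Z$ is therefore given, for $n\ge0$, by
\begin{equation}\label{P}
\begin{gathered}
P_{B_{j\pm n},B_j}=\frac{(-\zeta)^n}{\sqrt3},\qquad P_{A_j,A_j}=1-\frac1{\sqrt3},\\
P_{A_{j+n},B_j}=P_{A_{j-1-n},B_j}=-\frac{(1-\zeta)(-\zeta)^n}{\sqrt6}.
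\end{gathered}
\end{equation}

Write $G(t)=e^{-iE_0t}P+K(t)$. The second term propagates the dispersive band, whose energy $2t_1(1+\cos\theta)$ has nondegenerate critical points. By stationary phase, matrix elements of $K(t)$ between fixed exponentially decaying vectors are $O(t^{-1/2})$. Consequently,
\begin{equation}
n_x^0(t)=\sum_{y\ {\rm occupied}}\bigl(P_{xy}^2+|K_{xy}(t)|^2\bigr)+O(t^{-1/2}).
\end{equation}

In case (i), we write the indicator of even $j$ as $[1+(-1)^j]/2$. By Parseval's identity, $\sum_j|K_{x,B_j}(t)|^2$ is independent of time. The alternating sum is an integral with smooth amplitude and phase $4t_1t\cos\theta$, so it is $O(t^{-1/2})$. Thus $n_x^0(t)=\rho_x+O(t^{-1/2})$, where
\begin{equation}
\rho_x=\sum_{j\ {\rm even}}P_{x,B_j}^2+\frac12\sum_j\bigl(\delta_{x,B_j}-P_{x,B_j}\bigr)^2 .
\end{equation}
The geometric series are summed with $\zeta^{-1}+\zeta=4$ and $\zeta^{-1}-\zeta=2\sqrt3$. The first sum equals $7/(12\sqrt3)$, $1/(12\sqrt3)$, and $1/(6\sqrt3)$ on even $B$, odd $B$, and $A$ sites, respectively. The second term equals $1/2-2/(3\sqrt3)$ on $B$ sites and $1/(6\sqrt3)$ on $A$ sites. Hence
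\begin{equation}\label{rho1}
\rho_{B,{\rm even}}=\frac12-\frac1{12\sqrt3},\qquad
\rho_{B,{\rm odd}}=\frac12-\frac7{12\sqrt3},\qquad
\rho_A=\frac1{3\sqrt3}.
\end{equation}

In case (ii), reflection about $x$ shows that the sum of $|K_{xy}|^2$ over sites to the left of $x$ is $(1-P_{xx}-|K_{xx}|^2)/2$. The finitely many sites between $x$ and the wall contribute $O(t^{-1})$. Again $n_x^0(t)=\rho_x+O(t^{-1/2})$, now with
\begin{equation}\label{rho2}
\rho_x=\sum_{y\ {\rm occupied}}P_{xy}^2+\frac{1-P_{xx}}2 .
\end{equation}
At $n$ cells from the wall, this is $(1\pm P_{xx})/2+O(\zeta^{2n})$, with the upper sign on the left. A sharp step of one particle per unit cell remains.

Both biases disappear if $t_1/t_2\ne1/\sqrt2$. With $c=\cos\theta$, the bands are
\begin{equation}
\varepsilon_\pm(\theta)=t_1c\pm\sqrt{g(c)},\qquad g(c)=t_1^2c^2+2t_2^2(1+c).
\end{equation}
The roots of $g$ are now simple. Moreover, $g(c)$ and $g(-c)$ have no common root, since they differ by $4t_2^2c$ and $g(0)\neq0$. Thus $\sqrt{g(c)}$ has a branch point at which $\sqrt{g(-c)}$ is analytic. It follows that none of the piecewise analytic functions $\varepsilon_a(\theta)$ and $\varepsilon_a(\theta)-\varepsilon_b(\theta+\pi)$, $a,b=\pm$, is constant on an interval. By the Riemann-Lebesgue lemma, integrals with these phases and bounded amplitudes tend to zero. Parseval's identity in case (i) and reflection in case (ii) then give, as $t\to\infty$,
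\begin{equation}\label{nonflat}
\begin{aligned}
\text{(i)}&\quad n^0_{B_0}-n^0_{B_1}=\sum_j(-1)^j|G_{B_0,B_j}(t)|^2\to0,\\
\text{(ii)}&\quad n_x^0(t)\to\tfrac12 .
\end{aligned}
\end{equation}

\section{Two-Particle Dynamics}\label{two}

We return to the flat-band ratio and take a localized state $\hat V=\hat V_j$ whose three sites are initially empty. It stays empty at $U=0$, but a collision of two particles can populate it. At fixed $L$ and $t$, first-order perturbation theory gives $\hat Ve^{i\hat H_0t}\Psi(t)=-iU\Phi(t)+O(U^2)$, where
\begin{equation}
\Phi(t)=\int_0^tds\,e^{iE_0s}\sum_xV_j(x)\,
e^{i\hat H_0s}\hat b_x^\dagger\hat b_x\hat b_xe^{-i\hat H_0s}\Psi_0 .
\end{equation}
The Taylor series of $\braket{\hat V^\dagger\hat V}_t$ in $U$ therefore begins with $U^2\|\Phi(t)\|^2$.

To bound this coefficient from below, we project on the unit vector $\hat b_y\Psi_0$, with $y$ occupied. Since no site is doubly occupied initially,
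\begin{equation}
\braket{\hat b_y\Psi_0|\Phi(t)}
=2\int_0^tds\,e^{iE_0s}\sum_xV_j(x)G_{xy}(s)\bigl[n_x^0(s)-|G_{xy}(s)|^2\bigr].
\end{equation}
By Sec.~\ref{single}, the right-hand side is $\gamma t+O(\sqrt t)$ for $1\le t\le T$, provided the ends are at distance at least $1/U$. Here
\begin{equation}
\gamma=2\sum_xV_j(x)P_{xy}\bigl(\rho_x-P_{xy}^2\bigr).
\end{equation}

In case (i), take $j$ odd and $y=B_{j-1}$. Equations \eqref{P} and \eqref{rho1}, together with $(1-\zeta)^2=2\zeta$ and $(1-\zeta)(1-\zeta^3)=10\zeta^2$, give
\begin{equation}
\gamma=\frac{2\zeta}{\sqrt6}\Bigl(\rho_A-\rho_{B,{\rm odd}}-\frac43\zeta^2\Bigr)
=\frac{\zeta\,(203\sqrt3-354)}{18\sqrt6}\neq0 .
\end{equation}
In case (ii), let $y$ be the last occupied $B$ site, and let $B_j$ lie $n$ cells to its right. We have $\sum_xV_j(x)P_{xy}=V_j(y)=0$, so Eq.~\eqref{rho2} gives
\begin{equation}
\gamma=\Bigl(1-\frac2{\sqrt3}\Bigr)\frac{(-\zeta)^n}{\sqrt6}+O(\zeta^{3n}).
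\end{equation}
This is nonzero for every sufficiently large fixed $n$. For these choices of $j$, there is a constant $t_*\ge1$ such that
\begin{equation}\label{Phi}
\|\Phi(t)\|\ge|\gamma|t/2\qquad(t_*\le t\le T).
\end{equation}

\section{Many-Body Dynamics}

Do these low-order calculations describe a system with arbitrarily many particles at times close to $1/U$? We answer this for the general model of Sec.~\ref{model}, and return to the sawtooth lattice in Sec.~\ref{relax}.

\subsection{Evolution of the Husimi Function}

Let $\ket\alpha$ be the coherent state with amplitudes $\alpha\in\mathbb C^\Lambda$. For $z\in\mathbb C^\Lambda$, set
\begin{equation}
a(s)=G(s)z,\qquad Q_t(z)=\pi^{-L}|\braket{a(t)|\Psi(t)}|^2 .
\end{equation}
The function $Q_t$ is a probability density, and we denote its average by $\E_t$. The expectation of an antinormally ordered monomial at time $t$ is obtained by replacing $\hat b_x,\hat b_x^\dagger$ with $a_x(t),\bar a_x(t)$ and applying $\E_t$.

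We have $\braket{\alpha|\Psi}=e^{-|\alpha|^2/2}\psi(\bar\alpha)$, where $\psi$ is a polynomial on which $\hat b_y^\dagger$ and $\hat b_y$ act as $\bar\alpha_y$ and $\partial/\partial\bar\alpha_y$. The hopping is absorbed by the use of $a(t)$. With $\partial_y=\partial/\partial a_y$ and $a=a(t)$, the Schr\"odinger equation becomes
\begin{equation}
\partial_tQ_t=-\frac{iU}2\sum_y\bar a_y^2(\bar\partial_y+a_y)^2Q_t+{\rm c.c.}
\end{equation}
Let $F(z)$ be a $C^2$ function which, with its first two derivatives, is polynomially bounded. Integration by parts gives
\begin{equation}\label{gen}
\frac d{dt}\E_tF=U\,\E_t[\cA_tF],\qquad
\cA_s=\sum_y\Bigl(-i|a_y|^2a_y\partial_y+\frac i2a_y^2\partial_y^2\Bigr)+{\rm c.c.},
\end{equation}
where $a=a(s)$ in $\cA_s$. We have dropped the term $2i\sum_ya_y\partial_y+{\rm c.c.}$ It generates a global phase rotation, under which $Q_t$ is invariant. The second-order part of $\cA_s$ is indefinite, so Eq.~\eqref{gen} does not describe a diffusion process. We will need only the positivity of $Q_t$.

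\subsection{Bounds on Diagrams}

A bridge of a connected graph is an edge whose removal disconnects it. The following is a form of the Mingo-Speicher bound \cite{MS}. We include its short proof.

\begin{lemma}\label{ms}
Take a finite connected multigraph, with loops allowed. Give each vertex $v$ an index $y_v$ in a finite set and a weight $\omega_v(y_v)$. Give each edge a matrix of norm at most one, evaluated at the indices of its ends. Let $u,u'$ be vertices, possibly equal, such that every bridge separates $u$ from $u'$. Multiply all weights and matrix entries, and sum over the indices subject to $y_u=x$ and $y_{u'}=x'$. The resulting matrix $M_{xx'}$ has norm at most $\prod_v\|\omega_v\|_\infty$.
\end{lemma}

\begin{proof}
Start with a path from $u$ to $u'$, ordered along its length, with an external input at $u$ and an external output at $u'$. Every other edge lies on a cycle. We can therefore build the graph by repeatedly adding paths whose ends are already present and whose inner vertices are new.

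If the two ends differ, insert the new vertices between them in the order. If they coincide, first split that vertex into two consecutive copies joined by an identity matrix. The first copy keeps the incoming edges, and the second keeps the outgoing ones. This does not change $M$.

In the final order, each vertex has $i\ge1$ incoming and $o\ge1$ outgoing edges, counting the external ones. It acts as $\sum_y\omega_v(y)\ket y^{\otimes o}\bra y^{\otimes i}$, which has norm $\|\omega_v\|_\infty$. The transpose of $M$ is the composition of these maps and of the edge matrices or their transposes, each tensored with identities.
\end{proof}

A \emph{diagram} $D$ has a root with $r$ half-edges and $k$ inner vertices with four half-edges each. Every half-edge has a sign, with two $+$ and two $-$ at each inner vertex. Each half-edge of the root carries a fixed site and a time. Each inner vertex carries a time and a site, which its half-edges inherit. All times lie in $[0,T]$.

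Some $+$ half-edges are paired with $-$ half-edges, in such a way that the graph is connected. A pair with labels $(x,s)_+$ and $(y,s')_-$ contributes $G_{xy}(s-s')$. An unpaired half-edge, or \emph{leg}, with label $(y,s)$ contributes $a_y(s)$ if its sign is $+$ and $\bar a_y(s)$ otherwise. The value $X_D(z)$ is the product of these factors, summed over the sites of the inner vertices. When we apply Lemma~\ref{ms} with fixed root sites, the root has a one-point index set, and its edges are unit row or column vectors.

We call $k$ the order of $D$ and $w=2k+r$ its weight. There are at least $k$ edges, and hence at most $w$ legs. Since $\partial a_x(s')/\partial a_y(s)=G_{xy}(s'-s)$, the operator $\cA_s$ joins one or two legs to a new vertex at time $s$. Therefore
\begin{equation}\label{step}
\cA_sX_D\ \text{is a sum of at most $w^2$ terms $\pm iX_{D'}$ of order $k+1$.}
\end{equation}

\begin{lemma}\label{init}
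There is a constant $c_1\ge1$, depending only on $\nu$, such that $|\E_0X_D|\le(c_1w)^w$ for every diagram with $r$ even.
\end{lemma}

\begin{proof}
Under $Q_0$, the $z_y$ are independent. Their densities are $e^{-|z_y|^2}|z_y|^{2n_y}/(\pi\,n_y!)$, with $n_y\le\nu$. Choose $\delta\le1$ so that $\E_0e^{2\delta|z_y|}\le3/2$. Then $|\log\E_0e^{\xi z_y+\eta\bar z_y}|\le1$ for complex $|\xi|,|\eta|\le\delta$. By Cauchy's estimate, joint cumulants of $z_y,\bar z_y$ of total order $j$ are at most $j!\,\delta^{-j}$. Those of odd order vanish, as do those involving different sites.

Write the $n\le w$ legs in terms of $z$, and expand their expectation in cumulants. Each block of a partition of the legs becomes a new vertex of even degree, weighted by a cumulant. All degrees in the resulting connected graph are even, so it has no bridges. Lemma~\ref{ms} now gives
\[
|\E_0X_D|\le\delta^{-n}\sum_\pi\prod_{I\in\pi}|I|!\le(2/\delta)^nn!.
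\]
The last sum counts partitions into lists, of which there are at most $2^nn!$.
\end{proof}

A \emph{branch} is a diagram with $r=1$. Its value is a vector indexed by the root site. The branches of order zero are $a_x(s)$ and $\bar a_x(s)$.

Suppose that a connected subgraph $D_0$ of a diagram contains the root and is attached to the rest only through bridges. Each such bridge, with everything beyond it, is a branch. So is each leg of $D_0$. These \emph{pieces} $D_i$ enter $D_0$ as vertex weights $X_{D_i}$. If $D_0$ has $k_0$ inner vertices, there are at most $2k_0+r$ pieces. Their orders and weights thus satisfy
\begin{equation}\label{pieces}
\sum_ik_i=k-k_0,\qquad\sum_iw_i\le w .
\end{equation}

Take $m\ge1$ and an integer $J\ge1$ with $2^J\ge\sqrt L$, and define
\begin{equation}
\sigma_k=m^{2k+1}\,2^{\max(k-J,0)} .
\end{equation}
We call $z$ \emph{good} if $|X_D(z)|\le\sigma_k$ for all branches of order $k\le2J$ and all their labels. The next lemma closes the hierarchy \eqref{step}: at a good point, the same bound holds one order higher.

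\begin{lemma}\label{closure}
At a good point $z$:
\begin{enumerate}
\item[(a)] every diagram of order at most $J$ satisfies $|X_D|\le m^w$;
\item[(b)] every branch of order $k\le2J$, at a fixed root site, satisfies $\|\partial X_D\|_2+\|\bar\partial X_D\|_2\le w\sigma_k/m$;
\item[(c)] every branch of order $2J+1$ satisfies $|X_D|\le\sigma_{2J+1}$.
\end{enumerate}
In (b), the gradients are taken with respect to $a(s)$ and $\bar a(s)$, for any $s$.
\end{lemma}

\begin{proof}
(a) Delete all bridges, and let $D_0$ be the component of the root. Apply Lemma~\ref{ms} with both $u$ and $u'$ at the root, and use Eq.~\eqref{pieces}.

(b) The case $k=0$ is immediate. Otherwise, differentiate one leg, attached to a vertex $v$. Delete the bridges that do not separate the root from $v$, and let $D_0$ be the component of the root. Apply Lemma~\ref{ms} from the root to $v$, omitting the chosen leg from the weights. Up to a unitary matrix, this gives the contribution of that leg to the gradient. Its norm is at most the product of $\sigma_{k_i}$ over the other pieces. By Eq.~\eqref{pieces} and the superadditivity of $\max(k-J,0)$, this product is at most $\sigma_k/m$. Now sum over the legs.

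(c) We prove by induction on $k\le2J+1$ that
\begin{equation}\label{l2}
\|X_D\|_{\ell^2(\Lambda)}\le\sqrt L\,m^w .
\end{equation}
This is clear for $k=0$. For $k\ge1$, the edge at the root is a bridge. Delete all other bridges, and let $D_0$ be the component of the root. It has an odd number of free half-edges, so there is at least one piece.

The orders of the pieces sum to at most $2J$. Hence all pieces except one of highest order, say $D_1$, have order at most $J$ and are bounded by $m^{w_i}$. Apply Lemma~\ref{ms} from the root, whose site now ranges over $\Lambda$, to the vertex carrying $D_1$. We obtain $X_D=MX_{D_1}$ with $\|M\|\le\prod_{i\ne1}m^{w_i}$. The induction hypothesis for $D_1$ and Eq.~\eqref{pieces} prove Eq.~\eqref{l2}. Finally, $\sqrt L\le2^J$ gives (c).
\end{proof}

\subsection{Absence of Large Fluctuations}

We first treat systems whose size is polynomial in $1/U$.

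\begin{proposition}\label{prob}
Fix $\beta\ge1$, and let $L\le U^{-\beta}$ and $J=\lceil\beta\ell\rceil$. For small $U$, there is a choice of $m=O(\ell^4)$ such that, for all $t\le T$, the probability under $Q_t$ that $z$ is not good is at most $4e^{-\ell^3/2}$.
\end{proposition}

\begin{proof}
\emph{The Lyapunov function.} Put $W=4J+1=O(\ell)$. Take a grid in $[0,T]$ that contains $0$ and has spacing $e^{-C_1\ell^2}$, with $C_1$ fixed below. List all branches of order $k\le2J$, with all root sites and all time labels on the grid. To each we associate $f=2X_D/\sigma_k$.

At each order there are at most $2W^W$ choices of root sign and pairing. The length of the list is therefore at most
\[
2(2J+1)W^WL\,(1+Te^{C_1\ell^2})^{2J+1}\le e^p,\qquad p=\lceil C_2\ell^3\rceil,
\]
for some $C_2\ge1$. We choose
\begin{equation}
m=4ec_1pW,\qquad Y=\sum_f|f|^{2p},\qquad F=1-\bigl[\max(1-Y,0)\bigr]^3 .
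\end{equation}

If $Y\le1$, then $|X_D|\le\sigma_k/2$ on the grid. In particular, $\|z\|_2\le\sqrt L\,m$. The derivative of $X_D$ with respect to any time label is at most $4\|h\|L^k(1+\|z\|_2)^w$. Since $m\le1/U$ for small $U$, this is at most $e^{C\ell^2}$, with $C$ depending only on $\beta$ and the bound on $\|h\|$. We fix $C_1$ so large that moving all times to the grid changes $X_D$ by at most $1/2$. Thus $Y\le1$ implies that $z$ is good.

\emph{The initial value.} The function $|X_D|^{2p}$ is the value of a diagram with $2p$ root half-edges and weight $2pw$. Lemma~\ref{init} gives
\[
\E_0|f|^{2p}\le\bigl[2\,(2c_1pw/m)^w\bigr]^{2p}\le e^{-2p}.
\]
Hence $\E_0F\le3\,\E_0Y\le3e^{-p}$.

\emph{The growth rate.} Suppose that $Y\le1$. Equation \eqref{step}, Lemma~\ref{closure}(c), and $\sigma_{k+1}\le2m^2\sigma_k$ give
\[
|\cA_tf|\le4W^2m^2 .
\]
Lemma~\ref{closure}(b) and $|a_y(t)|\le m$ give
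\[
\sum_y|a_y|^2\bigl(|\partial_yf|+|\bar\partial_yf|\bigr)^2\le4W^2 .
\]
Using the chain rule, $|f|\le1$, and $p\le m$, we find
\[
\bigl|\cA_t|f|^{2p}\bigr|\le8pW^2m^2|f|^{2p-1}+4p^2W^2|f|^{2p-2}\le12pW^2m^2|f|^{2p-2}.
\]
Separating the terms with $|f|\ge e^{-1}$ from the others shows that $\sum_f|f|^{2p-2}\le e^2(Y+e^{-p})$. It follows that
\begin{align*}
|\cA_tY|&\le12e^2pW^2m^2\,(Y+e^{-p}),\\
\Bigl(\sum_y|a_y\partial_yY|^2\Bigr)^{1/2}&\le2e^2pW\,(Y+e^{-p}).
\end{align*}
The first and second derivatives of $F$ with respect to $Y$ are bounded by $3$ and $6$, and $Y\le F$ here. A second use of the chain rule yields
\begin{equation}\label{lyap}
|\cA_tF|\le C_3\,pW^2m^2\,(F+e^{-p}),
\end{equation}
with an absolute constant $C_3$. Both derivatives vanish for $Y\ge1$, so Eq.~\eqref{lyap} holds for every $z$.

Because $Q_t\ge0$, we may insert Eq.~\eqref{lyap} into Eq.~\eqref{gen}. Gronwall's inequality gives
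\[
\E_tF+e^{-p}\le4e^{-p}\exp\bigl(C_3\,pW^2m^2Ut\bigr).
\]
Now $W^2m^2=O(\ell^{10})$ and $Ut\le\ell^{-11}$. The right-hand side is therefore at most $4e^{-p/2}$ for small $U$. Since $F=1$ at every point that is not good, the proof is complete.
\end{proof}

\subsection{Expansion in the Thermodynamic Limit}

For a local observable $\hat O$, let $O_j(t)$ be the coefficient of $U^j$ in the Taylor series of $\braket{\hat O}_t$ at $U=0$. In particular, $O_0(t)$ is the free expectation value.

\begin{theorem}\label{general}
For every local observable $\hat O$ and every $k\ge1$, there are constants $C,U_0>0$ with the following property. For all $0<U\le U_0$, all systems and initial states of Sec.~\ref{model}, and all $1\le t\le T$,
\begin{equation}\label{exp}
\Bigl|\braket{\hat O}_t-\sum_{j<k}U^jO_j(t)\Bigr|\le C(Ut)^k ,
\end{equation}
and $|O_j(t)|\le Ct^j$ for $j<k$.
\end{theorem}

\begin{proof}
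By linearity and number conservation, we may take $\hat O$ to be an antinormally ordered monomial of even degree $r$. Then $\braket{\hat O}_t=\E_tX$, where $X$ is a diagram of order zero with root times $t$. Iterating Eq.~\eqref{gen} gives
\begin{equation}\label{dyson}
\braket{\hat O}_t=\sum_{j<k'}U^j\!\int\E_0[\cA_{s_j}\cdots\cA_{s_1}X]
+U^{k'}\!\int\E_{s_{k'}}[\cA_{s_{k'}}\cdots\cA_{s_1}X],
\end{equation}
with integration over $t\ge s_1\ge s_2\ge\dots\ge0$. The integrals in the sum are the $O_j(t)$. By Eq.~\eqref{step} and Lemma~\ref{init}, they are bounded by $C_jt^j$ for every system size.

\emph{Polynomial size.} Suppose that $L\le U^{-\beta}$. A diagram of fixed order $k'$ obeys $|X_D|\le L^{k'}(1+\|z\|_2)^w$. Under $Q_s$, the variable $\|z\|_2^2$ has the Gamma distribution of shape $N+L$, where $N\le\nu L$ is the particle number. Thus $\E_s|X_D|^2$ is bounded by a fixed power of $1/U$. Lemma~\ref{closure}(a), Proposition~\ref{prob}, and the Schwarz inequality give $\E_s|X_D|\le2m^w$ for small $U$.

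The remainder in Eq.~\eqref{dyson} is consequently at most
\[
C(Ut)^{k'}m^{2k'+r}=C(Ut)^k\,(Utm^2)^{k'-k}\,m^{2k+r}.
\]
We have $Utm^2=O(\ell^{-3})$ and $m=O(\ell^4)$. Choosing $k'=k+2(2k+r)$ makes this $O((Ut)^k)$. The terms with $k\le j<k'$ obey the same bound, which proves Eq.~\eqref{exp} in this case.

\emph{Arbitrary size.} We use the truncation strategy of Ref.~\cite{KVS}, in a crude form. Put $S=1/U$. Let $\Lambda'$ be the ball of radius $S^{d+3}$ about a site in the support of $\hat O$. Its size is at most $U^{-\beta}$, with $\beta=d(d+3)+1$. Since $t\ge1$, it suffices to show that restriction to $\Lambda'$ changes $\braket{\hat O}_t$ and each $O_j(t)$ by $O(U^\infty)$.

For $O_j(t)$, this follows from Eq.~\eqref{cone}. Indeed, the cumulant expansion in Lemma~\ref{init} expresses it through connected graphs with a bounded number of propagators, whose time arguments are at most $T$ in modulus.

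For the full dynamics, fix a site $x$ and set
\[
\varphi(y)=e^{-{\rm dist}(x,y)/S},\qquad\hat{\mathcal N}=\sum_y\varphi(y)\hat n_y .
\]
For $0<\lambda\le1$, conjugation by $e^{\lambda\hat{\mathcal N}}$ fixes the onsite terms and multiplies $\hat b_y^\dagger\hat b_{y'}$ by $e^{\lambda[\varphi(y)-\varphi(y')]}$. For neighbors, this factor differs from one by at most $C\lambda\min(\varphi(y),\varphi(y'))/S$. Also, $|\braket{\hat b_y^\dagger\hat b_{y'}}|\le\braket{\hat n_y+\hat n_{y'}}/2$ in any state. The imaginary part of $e^{\lambda\hat{\mathcal N}}\hat He^{-\lambda\hat{\mathcal N}}$ is therefore bounded by $C_4\lambda\hat{\mathcal N}/S$. Hence $\|e^{\lambda(t)\hat{\mathcal N}}\Psi(t)\|$ is nonincreasing when $\lambda(t)=e^{-C_4t/S}$, and
\begin{equation}\label{crude}
\braket{e^{c\hat n_x}}_t\le e^{CS^d}\qquad(t\le S)
\end{equation}
for a constant $c>0$. The same bound holds for the dynamics on $\Lambda'$.

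Let $q=S^{d+1}$. By Eq.~\eqref{crude} and the Schwarz inequality, any fixed polynomial in the occupations, restricted to $n_x\ge q/2$, has expectation $O(U^\infty)$. In the intersite hopping terms, replace $\hat b_y$ by $\hat b_y\mathbf 1(\hat n_y\le q)$, and likewise its adjoint, for all $y$ in or adjacent to $\Lambda'$. Also compress $\hat O$ to occupations at most $q$ on its support. By Duhamel's formula, these changes alter $\braket{\hat O}_t$ by $O(U^\infty)$, both on $\Lambda$ and on $\Lambda'$.

All bonds touching $\Lambda'$ now have norm at most $Cq$, and the truncated observable has norm at most $S^C$. The Lieb-Robinson bound, which allows unbounded onsite terms \cite{LR,NRSS}, gives on $\Lambda'$
\[
\|[\hat O_1(t),\hat O_2]\|\le C\|\hat O_1\|\|\hat O_2\|\,e^{Cqt-R}
\]
for bounded operators whose supports have bounded size and are at distance $R$. By Duhamel's formula again, removing the bonds that leave $\Lambda'$ changes the evolved observable by at most $S^C\exp(CS^{d+2}-S^{d+3})=O(U^\infty)$.
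\end{proof}

Taking $\hat O=\hat n_x^j$ shows that each moment of the local occupation stays bounded by a constant until time $T$.

\subsection{Relaxation Dynamics}\label{relax}

We can now state the result for the sawtooth lattice. We call a site a bulk site if it is at distance at least $1/U$ from both ends. This condition becomes void in the thermodynamic limit.

\begin{theorem}\label{saw}
Consider the initial state (i) or (ii). Let $U$ be sufficiently small and $1\le t\le T$. At $t_1/t_2=1/\sqrt2$, the following hold.
\begin{enumerate}
\item[(a)] For every chain length and every localized state,
\[
\bigl|\braket{\hat V_i^\dagger\hat V_i}_t-\braket{\hat V_i^\dagger\hat V_i}_0\bigr|\le CUt .
\]
\item[(b)] On bulk sites, $\braket{\hat n_x}_t=\rho_x+O(t^{-1/2}+Ut)$, with $\rho_x$ given by Eq.~\eqref{rho1} or \eqref{rho2}. In particular, in case (i),
\begin{equation}\label{imb}
\braket{\hat n_{B_{2i}}-\hat n_{B_{2i+1}}}_t=\frac1{2\sqrt3}+O(t^{-1/2}+Ut).
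\end{equation}
\item[(c)] For the initially empty bulk states $\hat V_j$ chosen in Sec.~\ref{two}, there are constants $c,C>0$ such that
\begin{equation}\label{sharp}
c\,(Ut)^2\le\braket{\hat V_j^\dagger\hat V_j}_t\le C(Ut)^2\qquad(t_*\le t\le T).
\end{equation}
\end{enumerate}
At any other fixed hopping ratio, the bulk imbalance in case (i) is $o(1)+O(Ut)$, and the bulk density in case (ii) is $1/2+o(1)+O(Ut)$. Here $o(1)$ tends to zero as $t\to\infty$, uniformly in $U$ and $L$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{general} with $k=1$. Part (a) follows because $\hat V_i^\dagger\hat V_i$ commutes with $\hat H_0$. Part (b) and the last statement follow from Sec.~\ref{single}.

For (c), Theorem~\ref{general} with $k=3$ and Sec.~\ref{two} give
\[
\braket{\hat V_j^\dagger\hat V_j}_t=U^2\|\Phi(t)\|^2+O((Ut)^3),\qquad\|\Phi(t)\|^2\le Ct^2 .
\]
The lower bound follows from Eq.~\eqref{Phi}, since $Ut\le\ell^{-11}$ is small.
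\end{proof}

Throughout the window $1\ll t\le T$, the quarter-filled state thus has densities close to $0.452$, $0.163$, and $0.192$ on even $B$, odd $B$, and $A$ sites. The imbalance \eqref{imb} does not decrease with the particle number, unlike the weight $2^{-N}$ of the exact localized eigenstate. It is carried by the extensive family of almost conserved populations in part (a).

Part (c) shows in what sense the time scale is optimal. Suppose that $\braket{\hat V_j^\dagger\hat V_j}_t\le C(t/\tau)^\kappa$ for all $1\le t\le\tau$, with a fixed $\kappa>0$. Either $\tau<T$, or Eq.~\eqref{sharp} at $t=T$ gives $\tau\le C'T\ell^{22/\kappa}$. Hence $\tau$ cannot exceed $1/U$ by more than a power of $\log(1/U)$.

The plateau also tolerates imperfect tuning. A change $\delta$ in the hopping ratio changes $G(t)$ by $O(|\delta|t)$ in norm, and Theorem~\ref{general} is uniform in $h$. Parts (a) and (b) therefore remain true with an additional error $O(|\delta|t)$.

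\section{Conclusion}

We have proved that the slow relaxation of weakly interacting bosons on the flat-band sawtooth lattice persists in the thermodynamic limit. For the two initial states of Ref.~\cite{GFY}, the density remains on an explicit biased plateau at least until $U^{-1}\log^{-11}(1/U)$. Over the same interval, empty localized states fill as $(Ut)^2$. This identifies $1/U$ as the scale on which the stored pattern starts to change. Away from the flat-band ratio, the bias has already disappeared within this interval.

The underlying expansion uses no property of the band structure. Theorem~\ref{saw}(a) therefore holds for the compact localized states of other lattices as well, including the kagome and Lieb lattices.

Our results are asymptotic in small $U$, and we have not optimized $U_0$ or the power of the logarithm. They do not describe times beyond $T$, and in particular they do not prove that the bias eventually vanishes. Whether the remnant bias reported in Ref.~\cite{GFY} at strong interaction survives in the thermodynamic limit also remains open.

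\end{document}
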